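\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Aspherical manifolds with the same finite quotients]{Closed aspherical manifolds with the same finite quotients and Euler characteristics of every sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E18 (Primary), 57P10, 20G30, 11F75 (Secondary)}
\keywords{L2-Betti numbers, profinite completion, aspherical manifolds}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\F}{\mathbb F}
\newcommand*{\A}{\mathbb A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bN}{\mathbf N}
\newcommand{\calG}{\mathcal G}
\newcommand{\calP}{\mathcal P}
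\newcommand{\calN}{\mathcal N}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\frO}{\mathfrak O}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Art}{Art}

\begin{document}

\begin{abstract}
We show that neither the sign of the Euler characteristic, nor $\ell^2$-acyclicity, nor the parity of the dimension is a profinite invariant of closed aspherical manifolds with residually finite fundamental group. The examples arise from arithmetic spinor groups by a modification of the cusps which hides all odd primes from the profinite completion.
\end{abstract}

\maketitle

\section{Introduction}

Two finitely generated groups have the same finite quotients exactly if their profinite completions are isomorphic. An invariant is \emph{profinite among} a class of groups if it cannot distinguish two members of the class with isomorphic completions; see~\cite{KK} for a survey. The class that concerns us consists of the residually finite fundamental groups of closed aspherical manifolds.

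The first $\ell^2$-Betti number is profinite among finitely presented, residually finite groups~\cite[Corollary~3.3]{BCR}. Building on examples of Aka~\cite{Aka-T}, Kammeyer--Sauer~\cite{KS} showed that no higher $\ell^2$-Betti number is. Yet some information survives in these examples. Kammeyer--Kionke--Raimbault--Sauer~\cite[Theorems~1.1 and~2.1]{KKRS} proved that for semisimple arithmetic groups with the \emph{congruence subgroup property (CSP)}, the completion determines the dimension of the symmetric space modulo four and whether the group is $\ell^2$-acyclic. Hence it determines the sign $-1$, $0$ or $1$ of the Euler characteristic. Kammeyer--Serafini~\cite{KSer} extended the statement on the sign to $S$-arithmetic groups, except possibly in type ${}^6D_4$. Moreover, only finitely many higher rank arithmetic groups with CSP share a given completion~\cite{Aka-finite}, so the Euler characteristic is determined up to finitely many values.

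Among all residually finite groups with a finite classifying space, the sign is not profinite~\cite[Corollary~1.3]{KKRS}. The counterexamples, however, are free products in which $\ell^2$-Betti numbers of different degrees cancel. For a closed aspherical $2n$-manifold, the Hopf--Thurston conjecture predicts $(-1)^n\chi \ge 0$, so reversing the sign should require changing the dimension by two modulo four. This is impossible for arithmetic manifolds with CSP by the above. It is also impossible if the fundamental groups are good in the sense of Serre, because then the completion determines the dimension; Hughes--Ng~\cite{HN} treat finer invariants in that case. We show that in general it is possible, and that the completion does not even bound the Euler characteristic from either side.

\begin{theorem}\label{thm:main}
There are closed aspherical manifolds $M^{75}$, $M^{85}$ and $M_i^{80}$, $M_i^{90}$ for $i \ge 1$, of the indicated dimensions, whose fundamental groups are residually finite and all have the same profinite completion, such that
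\begin{enumerate}[(i)]
\item all $\ell^2$-Betti numbers of $M^{75}$ and $M^{85}$ vanish,
\item for $d = 80$ and $d = 90$, we have $b^{(2)}_n(M_i^d) > 0$ iff $n = d/2$,
\item $\chi(M_i^{80}) \to +\infty$ and $\chi(M_i^{90}) \to -\infty$ as $i \to \infty$.
\end{enumerate}
\end{theorem}

Here manifolds are topological, and the $\ell^2$-invariants of a manifold are those of its universal covering. The four dimensions represent the four residue classes modulo four. We made no effort to minimize them. Taking products gives examples in a fixed dimension, and examples for the $\ell^2$-torsion, whose sign is profinite among cocompact arithmetic groups with CSP~\cite[Theorem~1.4]{KKRS}.

\begin{corollary}\label{cor:products}
Among closed aspherical manifolds with residually finite fundamental group, there are
\begin{enumerate}[(i)]
\item for each even $d \ge 160$, a family of $d$-manifolds with the same profinite completion in which one member is $\ell^2$-acyclic while $b^{(2)}_{d/2}$ is unbounded,
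\item a family of $\ell^2$-acyclic manifolds with the same profinite completion in which the $\ell^2$-torsion takes the value zero and is unbounded from above and from below.
\end{enumerate}
\end{corollary}

The groups in~\cite{KS} come in pairs, with a new profinite completion for each degree. If we do not insist on manifolds, our method shows that one profinite group accommodates all degrees at once.

\begin{theorem}\label{thm:all-degrees}
There are residually finite groups $\Delta_2 \le \Delta_3 \le \cdots$ with finite classifying spaces such that the inclusions induce isomorphisms of profinite completions, and $b^{(2)}_n(\Delta_k) > 0$ iff $n = k$.
\end{theorem}

The invariance results in~\cite{KKRS} rest on local-global principles which tie the real places of an algebraic group to the finite ones. Inverting a prime, as in~\cite{KS}, removes it from the profinite completion, but it also brings in a Bruhat--Tits building whose dimension restores the sign. Our idea is to remove primes without inverting them. To this end, Section~\ref{sec:center} constructs a residually finite group $E$ with a finite classifying space and a central element $z$ of infinite order whose order in every finite quotient is a power of two.

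Section~\ref{sec:csp} introduces an infinite family of arithmetic spinor groups $\Gamma$ which agree at the prime two but have different real forms. We show that identifying $z$ with a suitable unipotent element of $\Gamma$ kills precisely the factors of $\widehat\Gamma$ at the odd primes. Section~\ref{sec:cusps} verifies that the cusps of all these groups look the same $2$-adically. In Section~\ref{sec:reflection}, we attach $E$ to each cusp in a way that results in a manifold, close up this manifold with the reflection group trick of Davis~\cite{Davis83}, and identify the profinite completion. The added pieces are $\ell^2$-acyclic, so the $\ell^2$-cohomology is governed by the real form, as we explain in Section~\ref{sec:l2}.

\section{A central extension with pro-2 center}\label{sec:center}

\begin{theorem}\label{thm:E}
There is a group $E$ with a central element $z$ of infinite order such that
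\begin{enumerate}[(a)]
\item the group $Q = E/\langle z\rangle$ has a finite $5$-dimensional classifying space,
\item the group $E/\langle z^{2^k}\rangle$ is residually finite for every $k \ge 0$,
\item the order of $z$ in every finite quotient of $E$ is a power of two.
\end{enumerate}
\end{theorem}

The construction exploits an observation of Lennox--Wilson~\cite{LW}: in the Heisenberg group, a product of three cyclic subgroups need not be closed in the profinite topology. We encode such a product in an extension of a graph-wreath product in the sense of~\cite{KM}. The relevant equation is $2t^2 = t$. It has only the solution zero in $\Z$ and in $\Z_2$, but it has an invertible solution modulo every odd number.

For $n \ge 1$, let $n'$ be the largest power of two dividing $n$, and set $0' = 0$. For $n \ge 0$, let $H_n$ be the set $(\Z/n)^3$ with the group law
\[ (a,b,c)(\tilde a,\tilde b,\tilde c) = \bigl(a+\tilde a,\ b+\tilde b,\ c+\tilde c+2(a\tilde b-\tilde ab)\bigr), \]
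and let $\eta \colon H_n \to \Z/n$ be the homomorphism $\eta(a,b,c) = b$. The elements
\[ a_1 = (1,0,0), \qquad a_2 = (0,1,0), \qquad a_3 = (1,1,1) \]
generate cyclic subgroups $A_1, A_2, A_3$ with trivial pairwise intersections. Let $\mathcal X_n$ be the graph with vertex set $V_1 \sqcup V_2 \sqcup V_3$, where $V_i = H_n/A_i$, in which two distinct cosets are adjacent if they meet. The letters $\alpha, \beta, \gamma$ will denote vertices in $V_1, V_2, V_3$, respectively. The function $\eta$ is constant on $\alpha$ and we call its value $\eta(\alpha)$. If $\beta$ and $\gamma$ are adjacent, we write $\eta(\beta,\gamma)$ for the value of $\eta$ at the unique point of $\beta \cap \gamma$.

\begin{lemma}\label{lem:triangle}
If $\alpha, \beta, \gamma$ span a triangle in $\mathcal X_n$, then $\eta(\beta,\gamma) \equiv \eta(\alpha)$ modulo $n'$. If $n = 0$, the three cosets have a common point.
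\end{lemma}

\begin{proof}
Write $g \in \alpha\cap\gamma$, $ga_1^r \in \alpha\cap\beta$ and $ga_1^ra_2^s = ga_3^t \in \beta\cap\gamma$. Then $(r,s,2rs) = (t,t,t)$, so $t(2t-1) = 0$ in $\Z/n$. Hence $t \equiv 0$ modulo $n'$, and $t = \eta(\beta,\gamma) - \eta(\alpha)$.
\end{proof}

Let $C_n = \Z/n \times \Z/n \times \Z/n'$, written multiplicatively with standard generators $y_0, y_1, z$. Let $J_n$ be generated by $C_n$ and one letter $x_\nu$ for each vertex $\nu$ of $\mathcal X_n$, subject to the following relations.
\begin{enumerate}[(1)]
\item The element $z$ is central, and $y_0$, $y_1$ commute with all $x_\beta$ and $x_\gamma$.
\item $[x_\beta,x_\gamma] = y_0\,y_1^{\eta(\beta,\gamma)}$ if $\beta$ and $\gamma$ are adjacent.
\item $x_\alpha y_0x_\alpha^{-1} = y_0\,z^{-\eta(\alpha)}$ and $x_\alpha y_1x_\alpha^{-1} = y_1z$.
\item $[x_\alpha,x_\nu] = 1$ if $\nu$ is adjacent to $\alpha$.
\end{enumerate}
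The image of $C_n$ in $J_n$ is normal, and the quotient is the right-angled Artin group $\Art(\mathcal X_n)$. Recall that the Artin group of an induced subgraph is a retract of $\Art(\mathcal X_n)$, and in particular a subgroup.

\begin{lemma}\label{lem:embeds}
The homomorphism $C_n \to J_n$ is injective.
\end{lemma}

\begin{proof}
On the free abelian group with basis $V_2 \sqcup V_3$, consider the bilinear $2$-cocycle with values in $\langle y_0,y_1\rangle \cong (\Z/n)^2$ which sends an adjacent pair $(\beta,\gamma)$ to $y_0y_1^{\eta(\beta,\gamma)}$ and all other ordered pairs of basis elements to $1$. It pulls back to a central extension $J'$ of the Artin group on $V_2 \sqcup V_3$ by $\langle y_0,y_1\rangle$ in which (2) holds.

Let $J'_\alpha \le J'$ be generated by $y_0$, $y_1$ and the $x_\nu$ with $\nu$ adjacent to $\alpha$. It is presented by those relations of $J'$ that involve only these generators. By Lemma~\ref{lem:triangle}, the assignment
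\[ y_0 \mapsto z^{-\eta(\alpha)}, \qquad y_1 \mapsto z, \qquad x_\nu \mapsto 1 \]
respects these relations and defines a homomorphism $\varphi_\alpha \colon J'_\alpha \to \langle z\rangle \cong \Z/n'$. Now $J_n$ is the multiple HNN extension of $J' \times \langle z\rangle$ in which the stable letter $x_\alpha$ acts on $J'_\alpha \times \langle z\rangle$ by the automorphism $(g,\zeta) \mapsto (g,\varphi_\alpha(g)\zeta)$. The base group embeds into an HNN extension.
\end{proof}

An element $g \in H_n$ acts on $J_n$ by $x_\nu \mapsto x_{g\nu}$ and $y_0 \mapsto y_0y_1^{\eta(g)}$, fixing $y_1$ and $z$. This preserves the relations because $\eta(g\alpha) = \eta(g)+\eta(\alpha)$ and $\eta(g\beta,g\gamma) = \eta(g)+\eta(\beta,\gamma)$. We set
\[ E_n = J_n \rtimes H_n \qquad\text{and}\qquad E = E_0. \]
Reduction modulo $n$ defines homomorphisms $E \to E_n$. The element $z \in E$ is central, and it has infinite order by Lemma~\ref{lem:embeds}.

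\begin{proof}[Proof of Theorem~\ref{thm:E}]
(a): The group $Q$ is an extension of $\Art(\mathcal X_0) \rtimes H_0$ by the normal subgroup $\Z^2$. So it acts on the universal covering of the Salvetti complex of $\Art(\mathcal X_0)$, which is a contractible cube complex. The orbits of $r$-cubes correspond to the $H_0$-orbits of cliques with $r$ vertices. There are three orbits of vertices, three orbits of edges, one orbit of triangles by Lemma~\ref{lem:triangle}, and no larger cliques. The action preserves the orientations and types of edges, so each cube is fixed pointwise by its stabilizer. For $r = 0,1,2,3$, the stabilizers are conjugate to $\Z^2 \rtimes H_0$, $\Z^2 \rtimes A_i$, $\Z^2$, $\Z^2$, and these have finite classifying spaces of dimension $5,3,2,2$. The Borel construction~\cite[Section~6.1]{Geoghegan} assembles them to a finite classifying space of dimension five.

\smallskip\noindent
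(b): For $n \ge 1$, the group $E_n$ contains $J_n$ with finite index, and $J_n$ maps onto $\Art(\mathcal X_n)$ with finite kernel. Finitely generated right-angled Artin groups are residually finite and good, so all their extensions with finite kernel are residually finite~\cite{Lorensen}. Thus it is enough to show that each $g \in E \setminus \langle z^{2^k}\rangle$ survives in $E_n$ for $n = 2^km$ with $m$ odd and large.

This is clear if $g$ has nontrivial image in $H_0$, and it follows from Lemma~\ref{lem:embeds} if $g \in C_0$. Otherwise $g \in J_0$ has nontrivial image in $\Art(\mathcal X_0)$, and this image lies in the Artin group of a finite induced subgraph. Equality and adjacency of cosets amount to membership in the sets $A_i$ and $A_iA_j$. These sets are defined by polynomial equations that do not depend on $n$: for $A_1A_2$, $A_1A_3$ and $A_2A_3$, they read
\[ c = 2ab, \qquad c = b+2b(a-b), \qquad c = a-2a(b-a). \]
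For large $n$, the finite subgraph therefore maps isomorphically onto an induced subgraph of $\mathcal X_n$, and $g$ survives.

\smallskip\noindent
(c): We calculate in a quotient of $E$ of order $2^km$ with $m$ odd. Choose $t \in \Z$ with $t \equiv 0 \ (2^k)$ and $2t \equiv 1 \ (m)$. Then $2t^2-t$ is a multiple of the group order, so that
\[ a_1^ta_2^t = a_3^t\,(0,0,1)^{2t^2-t} = a_3^t. \]
Abbreviate $x_i = x_{A_i}$. Since $a_2$ commutes with $x_2$, we have
\[ a_1^tx_2a_1^{-t} = a_3^tx_2a_3^{-t}. \]
Call this element $x$. The left hand side and relation (4) show that $x$ commutes with $x_1$. The right hand side and relation (2) show that $[x,x_3] = y_0y_1^t$. As $x_1$ also commutes with $x_3$, it commutes with $y_0y_1^t$, and (3) gives $z^t = 1$. But $t$ is prime to $m$.
\end{proof}

If $u$ is a central element of a group $N$, we denote the central product by
\[ N \circ E = (N \times E)/\langle(u,z^{-1})\rangle. \]
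Since $z$ has infinite order, it contains $N$ as a normal subgroup with quotient $Q$.

\begin{proposition}\label{prop:amalgam}
Let $\Lambda$ be a subgroup of a profinite group $U$, and let $N_1,\dots,N_s \le \Lambda$ be closed in the subspace topology of $\Lambda$. Let $u_j$ be a central element of $N_j$ which topologically generates a pro-$2$ subgroup of $U$. Then the amalgam of $\Lambda$ with the groups $N_j \circ E$ along the subgroups $N_j$ is residually finite, and each $N_j$ is separable in it.
\end{proposition}

\begin{proof}
For an open normal subgroup $O \le U$, we indicate images in $U/O$ by a bar. The given amalgam maps to the amalgam $G_O$ of $\overline\Lambda$ with the groups $\overline{N_j} \circ E$ along $\overline{N_j}$. If $\overline{u_j}$ has order $2^k$, then $\overline{N_j} \circ E$ is the quotient of $\overline{N_j} \times E/\langle z^{2^k}\rangle$ by a finite normal subgroup, so it is residually finite by Theorem~\ref{thm:E}\,(b). Amalgams of residually finite groups along finite subgroups are residually finite~\cite{Baumslag}. Hence $G_O$ is residually finite and its finite subgroups are separable.

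It remains to see that an element $g \notin N_j$ maps outside $\overline{N_j}$ for small $O$, and that an element $g \ne 1$ maps nontrivially. For $g \in \Lambda$, this holds by assumption. Any other element has a reduced form $\lambda_0g_1\lambda_1 \cdots g_r\lambda_r$ with $r \ge 1$, $g_i \in (N_{j_i} \circ E) \setminus N_{j_i}$ and $\lambda_i \in \Lambda$, where $\lambda_i \notin N_{j_i}$ whenever $j_i = j_{i+1}$. The image of $g_i$ in $Q$ is unaffected by the reduction, and the subgroups $N_{j_i}$ are closed. So for small $O$, the form stays reduced in $G_O$ and represents an element outside $\overline\Lambda$.
\end{proof}

\section{CSP for quaternionic spinor groups}\label{sec:csp}

Let $K = \Q(\cos\frac{2\pi}{7})$. This cubic field has three real places $\infty_1, \infty_2, \infty_3$ and narrow class number one. The prime $2$ is inert in $K$, and we denote the completion by $K_2$. We call the other finite places \emph{odd}, and we write $\A'$ for the ring of adeles at the odd places. The ring of integers in $K$ is $\calO$, with completions $\calO_v \subset K_v$.

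Let $D$ be a quaternion algebra over $K$ with its canonical involution. A skew-hermitian form on a right $D$-module satisfies $h(xa,yb) = \overline a\,h(x,y)\,b$ and $h(y,x) = -\overline{h(x,y)}$. Over a field that splits $D$, forms of rank $r$ correspond to quadratic forms of dimension $2r$ by Morita equivalence, so that we can speak of signatures at split real places. We refer to~\cite[Chapter~10]{Scharlau} for this theory. A pair $(D,h_0)$ is called \emph{admissible} if
\begin{itemize}
\item $D$ is a division algebra which splits at $2$, $\infty_1$ and $\infty_3$,
\item $h_0$ is a nondegenerate skew-hermitian form on $D^4$ which is hyperbolic at $2$,
\item $h_0$ is definite at $\infty_1$, and also at $\infty_2$ if $D$ splits there,
\item $h_0$ has signature $(6,2)$ or $(7,1)$ at $\infty_3$.
\end{itemize}
Whether we want $D$ to split at $\infty_2$ or not, there are infinitely many such algebras. Each of them carries forms $h_0$ with either signature at $\infty_3$, as one sees by applying weak approximation to the pure quaternion entries of a diagonal form.

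Given an admissible pair, let $h$ be the form on $V = (eD \oplus fD) \perp D^4$ which restricts to $h_0$ on $D^4$ and satisfies $h(e,e) = h(f,f) = 0$ and $h(e,f) = 1$. The \emph{spinor group} $\bG = \mathbf{Spin}(h)$ is the simply connected covering of the identity component of the isometry group of $h$. It is an absolutely almost simple $K$-group of type $D_6$. It has $K$-rank one because $h_0$ is anisotropic. Its real forms are
\begin{align*}
\bG(K_{\infty_1}) &\cong \Spin(10,2), \\
\bG(K_{\infty_2}) &\cong \Spin(10,2) \ \text{ or } \ \Spin^*(12), \\
\bG(K_{\infty_3}) &\cong \Spin(8,4) \ \text{ or } \ \Spin(9,3),
\end{align*}
where $\Spin^*(12)$ occurs if $D$ ramifies at $\infty_2$.

For an isotropic vector $x$ and a central scalar $\lambda$, the \emph{transvection}
\[ \tau_{x,\lambda}(y) = y + x\lambda\,h(x,y) \]
is a unipotent isometry, and we identify it with its unique unipotent lift to $\bG$. We have $g\tau_{x,\lambda}g^{-1} = \tau_{gx,\lambda}$ and $\tau_{xa,\lambda} = \tau_{x,\Nrd(a)\lambda}$. Every proper parabolic $K$-subgroup is conjugate under $\bG(K)$ to the stabilizer $\bP$ of $eD$. Define the character $\theta \colon \bP \to \mathbf G_m$ by $\theta(g) = \Nrd(a)$ if $ge = ea$, and set $\bN = \ker\theta$. Then
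\[ g\,\tau_{e,\lambda}\,g^{-1} = \tau_{e,\theta(g)\lambda} \qquad\text{for } g \in \bP, \]
so the elements $\tau_{e,\lambda}$ are central in $\bN$. Over the algebraic closure, $\bP$ is the stabilizer of a totally isotropic plane and $\theta$ is the second fundamental weight, which generates the character group of $\bP$. Hence $\bN$ is the semidirect product of the unipotent radical of $\bP$ and the simply connected group $\mathbf{SL}_1(D) \times \mathbf{Spin}(h_0)$. Both factors are noncompact at $\infty_3$. So \emph{strong approximation}~\cite[Theorem~7.12]{PR-book} applies to both $\bG$ and $\bN$: the $K$-points are dense in the finite adele points.

The group $\bG$ has CSP in the strict sense: every finite index subgroup of an arithmetic subgroup is a congruence subgroup. Indeed, $\bG$ is $K$-isotropic and of higher real rank. Therefore $\bG(K)$ is simple modulo its center~\cite{Gille} and the congruence kernel is central~\cite{Raghunathan}. It is then dual to the metaplectic kernel, which is trivial because $\bG(K_{\infty_1})$ is not topologically simply connected~\cite[Main Theorem]{PR-meta}. An outline of this scheme of proof can be found in~\cite[Section~2]{KS}.

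We now choose compact open subgroups at the odd places which are generated by transvections. Fix a maximal order $\frO \subset D$ and an $\frO$-lattice $\calL \subset V$ that contains $e$ and $f$ and is maximal subject to $h(\calL,\calL) \subset \frO$. Its localizations $\calL_v \subset V_v$ are again maximal. For odd $v$, set
\[ I_v = \{ x \in \calL_v \colon h(x,x) = 0 \text{ and } h(x,\calL_v) = \frO_v \}, \]
and let $U_v \le \bG(K_v)$ be the closed subgroup generated by all $\tau_{x,\lambda}$ with $x \in I_v$ and $\lambda \in \calO_v$. It preserves $\calL_v$, so it is compact and acts on $I_v$. Note that $e \in I_v$. We record two observations which hold in any maximal lattice at an odd place.
\begin{enumerate}[(A)]
\item If $x \in V_v$ is isotropic and $h(x,V_v) = D_v$, then $xa \in I_v$ for some $a \in D_v^\times$. Indeed, the fractional right ideal $h(x,\calL_v)$ is principal, so we can arrange $h(xa,\calL_v) = \frO_v$. Then $h$ is integral on $\calL_v + xa\frO_v$, and $xa \in \calL_v$ by maximality.
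\item If $x \in I_v$, $y \in \calL_v$ and $h(x,y) = 1$, then $y' = y + \frac12 x\,h(y,y)$ lies in $I_v$ and satisfies $h(x,y') = 1$. This is a direct calculation.
\end{enumerate}

\begin{lemma}\label{lem:transitive}
The group $U_v$ acts transitively on $I_v$.
\end{lemma}

\begin{proof}
We write $x \sim y$ for vectors in the same orbit and proceed in three steps.

\smallskip\noindent
\emph{If $x,y \in I_v$ and $h(x,y) = 1$, then $x \sim y$.} The vector $w = y-x$ is isotropic and satisfies $h(w,x) = -1$. So $w \in I_v$ and $\tau_{w,-1}(x) = y$.

\smallskip\noindent
\emph{If $x \in I_v$ and $a \in \frO_v^\times$, then $x \sim xa$.} By (B), there is $y \in I_v$ with $h(x,y) = 1$. The orthogonal complement of $x\frO_v \oplus y\frO_v$ in $\calL_v$ is a maximal lattice of rank four. Its span contains a hyperbolic plane over $D_v$. If $D_v$ is a division algebra, this holds because forms of rank at least four are isotropic~\cite[Chapter~10, \S3]{Scharlau}. If $D_v$ splits, it holds because an $8$-dimensional quadratic form over $K_v$ has Witt index at least two. By (A) and (B), the complement thus contains $x',y' \in I_v$ with $h(x',y') = 1$. The first step gives $xa \sim y\overline a^{\,-1} + y' \sim x'$ for every unit $a$, including $a = 1$.

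\smallskip\noindent
\emph{For any $x,x' \in I_v$, there is $y \in I_v$ such that $h(x,y)$ and $h(x',y)$ are units.} By the first two steps, this implies $x \sim y \sim x'$. Let $\mathfrak r$ be the Jacobson radical of $\frO_v$. It suffices to find $y \in \calL_v$ with these two unit values and $h(y,y) \in \mathfrak r$, because after scaling $y$, the correction in (B) lies in $\calL_v\mathfrak r$. So we may reduce modulo $\mathfrak r$ and divide by the kernel of the reduced form. Let $\F_q$ be the residue field of $K_v$. If $\frO_v/\mathfrak r = \F_{q^2}$, we obtain a nondegenerate skew-hermitian space in which $x$ and $x'$ are nonzero isotropic vectors. If $\frO_v/\mathfrak r = M_2(\F_q)$, we obtain a nondegenerate quadratic space in which $x$ and $x'$ become totally isotropic planes, and we need a totally isotropic plane that pairs perfectly with both. By the second step, the Witt index is at least two in the first case and at least four in the second.

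In a space of either kind with Witt index at least two, any two nonzero isotropic vectors $p,p'$ admit an isotropic vector that is orthogonal to neither. If $p \perp p'$, take any vector orthogonal to neither and add a suitable multiple of $p$. Otherwise take $p+p'+w$ with $w \in \langle p,p'\rangle^\perp$ chosen to make the sum isotropic, which is possible because $\langle p,p'\rangle^\perp$ contains a hyperbolic plane. This settles the first case. In the second case, it gives an isotropic vector $y_1$ that is orthogonal to neither plane. The intersections of the planes with $y_1^\perp$ define two isotropic lines in $y_1^\perp/\langle y_1\rangle$. A second application gives an isotropic vector $y_2 \in y_1^\perp$ that is orthogonal to neither line, and $\langle y_1,y_2\rangle$ is the required plane.
\end{proof}

\begin{corollary}\label{cor:local}
For odd $v$, we have $\bG(K_v) = U_v\,\bP(K_v)$ and $\theta(U_v \cap \bP(K_v)) = \calO_v^\times$. The product $U' = \prod_{v \text{ odd}} U_v$ is a compact open subgroup of $\bG(\A')$.
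\end{corollary}

\begin{proof}
For $g \in \bG(K_v)$, observation (A) and Lemma~\ref{lem:transitive} give $k \in U_v$ with $ke \in geD_v^\times$, so $k^{-1}g \in \bP(K_v)$. For $a \in \frO_v^\times$, some $k \in U_v$ maps $e$ to $ea$. Since $\Nrd(\frO_v^\times) = \calO_v^\times$ and $U_v$ is compact, the second equality follows.

The stabilizer of $\calL$ in $\bG(K)$ is an irreducible lattice of higher rank whose closure in $\bG(\A')$ is open. By the normal subgroup theorem~\cite[Chapter~IV]{Margulis}, the conjugates of $\tau_{e,1}$ in this lattice generate a subgroup of finite index. This subgroup has open closure and is contained in $U'$.
\end{proof}

At the prime two, all admissible pairs agree: $D$ splits and $h_0$ is hyperbolic. So we can and will identify the groups $\bG(K_2) \ge \bP(K_2) \ge \bN(K_2)$ for all admissible pairs with fixed groups $\calG \ge \calP \ge \calN$, in a way that respects $\theta$ and the elements $\tau_{e,\lambda}$. Once and for all, we fix a torsion-free compact open subgroup $U \le \calG$. For each admissible pair, we set
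\[ \Lambda = \bG(K) \cap U' \qquad\text{and}\qquad \Gamma = \Lambda \cap U. \]
The group $\Lambda$ is dense in $\calG$, and $\Gamma$ is a torsion-free arithmetic group. By CSP and strong approximation, we have $\widehat\Gamma = U \times U'$.

\begin{proposition}\label{prop:odd-primes}
Let $u \in \Gamma$ be conjugate in $\Lambda$ to $\tau_{e,2^m}$ for some $m \ge 0$. If $\psi \colon \Gamma \to F$ is a homomorphism to a finite group and the order of $\psi(u)$ is a power of two, then $\psi$ extends uniquely to a continuous homomorphism $U \to F$.
\end{proposition}

\begin{proof}
We have to show that the kernel $O$ of $\widehat\psi \colon U \times U' \to F$ contains $U'$. The component of $u$ in $U$ generates a pro-$2$ group, while the component in $U'$ generates a profinite group of odd order. So the latter lies in $O$. Conjugating in $U'$, we see that $O$ contains the element of $U'$ with all coordinates equal to $\tau_{e,2^m}$. Fix an odd place $v$ and take the commutator with an element $k \in U_v \cap \bP(K_v)$ satisfying $\theta(k) = -1$. The result is $\tau_{e,-2^{m+1}} \in O \cap U_v$. By Corollary~\ref{cor:local}, the group $O \cap U_v$ then contains $\tau_{e,\lambda}$ for all $\lambda \in \calO_v^\times$, and hence for all $\lambda \in \calO_v$. By Lemma~\ref{lem:transitive}, it contains all generators of $U_v$. As $O$ is closed, the claim follows.
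\end{proof}

\section{Cusps and their 2-adic closures}\label{sec:cusps}

Let $K^+ \le K^\times$ be the subgroup of elements that are positive at $\infty_1$ and $\infty_2$, and set $\Theta = K^+ \cap \calO[\frac12]^\times$. The next lemma is the reason for the signature conditions in the definition of admissibility.

\begin{lemma}\label{lem:parabolic}
For every admissible pair,
\begin{enumerate}[(i)]
\item $\Lambda \cap \bN(K)$ is dense in $\calN$,
\item $\theta(\Lambda \cap \bP(K)) = \Theta$,
\item $\bG(K) = \Lambda\,\bP(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Strong approximation for $\bN$ gives (i), and it also gives
\begin{equation}\label{eq:sa}\tag{$*$}
\bN(\A') = (U' \cap \bN(\A'))\,\bN(K).
\end{equation}

Next we show $\theta(\bP(K)) = K^+$. The fiber of $\theta$ over $x \in K^\times$ is a torsor under $\bN$. By the Hasse principle for simply connected groups~\cite[Theorem~6.6]{PR-book}, it has a $K$-point iff it has points at all real places. If $D$ ramifies at the real place $v$, then reduced norms are positive and $\theta(\bP(K_v)) = \R_{>0}$. Suppose $D$ splits at $v$ and $h_0$ has signature $(a,b)$. The image of $\bG(K_v)$ in $\SO(a+2,b+2)$ is the identity component. An element $(g,g_0)$ of the Levi subgroup $\GL_2(\R) \times \SO(a,b)$ lies in this component iff $g$ and $g_0$ either both lie in their identity components or both do not. As $\theta$ is given by $\det g$, the image $\theta(\bP(K_v))$ is $\R_{>0}$ if $ab = 0$ and $\R^\times$ otherwise. In all admissible cases, we thus obtain $\R_{>0}$ at $\infty_1$ and $\infty_2$, and $\R^\times$ at $\infty_3$.

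For (ii), the inclusion in $\Theta$ follows because $U'$ is compact. Given $x \in \Theta$, choose $p \in \bP(K)$ and $k \in U' \cap \bP(\A')$ with $\theta(p) = \theta(k) = x$, using Corollary~\ref{cor:local}. Applying~\eqref{eq:sa} to $k^{-1}p$, we find $n \in \bN(K)$ with $pn^{-1} \in U'$.

For (iii), Corollary~\ref{cor:local} shows that $g \in \bG(K)$ lies in $U'p$ for some $p \in \bP(\A')$. Since $K$ has narrow class number one, there are $k \in U' \cap \bP(\A')$ and $p_0 \in \bP(K)$ with $\theta(p) = \theta(k)\theta(p_0)$. Applying~\eqref{eq:sa} to $k^{-1}pp_0^{-1}$, we get $g \in U'\,\bP(K)$, and hence $g \in \Lambda\,\bP(K)$.
\end{proof}

So $\Lambda \cap \bP(K)$ is dense in the subgroup $\calP_\Theta = \theta^{-1}(\Theta)$ of $\calP$. As $\Lambda$ is dense in $\calG$ and $U$ is open, the finite set of \emph{cusps} of $\Gamma$ is
\[ \Gamma \backslash \bG(K)/\bP(K) = \Gamma \backslash \Lambda/(\Lambda \cap \bP(K)) = U \backslash \calG/\calP_\Theta. \]
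The right hand side does not depend on the admissible pair, and neither do the following choices. Fix representatives $g_1,\dots,g_s \in \calG$ of the double cosets, and set
\[ \calP_j = U \cap g_j\calP_\Theta\,g_j^{-1}, \qquad \calN_j = U \cap g_j\calN g_j^{-1}, \qquad \xi_j = g_j\,\tau_{e,2^m}\,g_j^{-1}, \]
where $m$ is so large that $\xi_j \in U$ for all $j$. The character $\theta$ identifies $\calP_j/\calN_j$ with the intersection of $\Theta$ and a compact open subgroup of $K_2^\times$. This is a torsion-free subgroup of finite index in $\calO^\times$, so it is isomorphic to $\Z^2$. Fix $\sigma_{j,1}, \sigma_{j,2} \in \calP_j$ that map to a basis.

For a given admissible pair, choose $k_j \in U$ such that $\delta_j = k_jg_j$ lies in $\Lambda$. The elements $\delta_j$ represent the cusps of $\Gamma$, and we set
\[ \Gamma_j = \Gamma \cap \delta_j\bP(K)\delta_j^{-1}, \qquad N_j = \Gamma \cap \delta_j\bN(K)\delta_j^{-1}, \qquad u_j = \delta_j\,\tau_{e,2^m}\,\delta_j^{-1}. \]

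\begin{proposition}\label{prop:cusps}
The element $u_j = k_j\xi_jk_j^{-1}$ is central in $N_j$. The group $N_j$ equals $\Gamma \cap k_j\calN_jk_j^{-1}$ and is dense in $k_j\calN_jk_j^{-1}$. The quotient $\Gamma_j/N_j$ is free abelian with a basis represented by elements $t_{j,i} \in k_j\sigma_{j,i}\calN_jk_j^{-1}$ for $i = 1,2$.
\end{proposition}

\begin{proof}
We have $k_j^{-1}\Gamma_jk_j = U \cap g_j(\Lambda \cap \bP(K))g_j^{-1}$, and similarly for $N_j$. By Lemma~\ref{lem:parabolic}\,(i) and (ii), the group $\Lambda \cap \bP(K)$ meets every coset of $\calN$ in $\calP_\Theta$ in a dense subset. Since $U$ is open, $k_j^{-1}\Gamma_jk_j$ meets every coset of $\calN_j$ in $\calP_j$ in a dense subset. The remaining assertions hold by definition.
\end{proof}

Let $X$ be the Borel--Serre compactification~\cite{BS-corners} of the locally symmetric space of $\Gamma$. As $\bG$ has $K$-rank one, $X$ is a compact aspherical manifold with boundary. Its fundamental group is $\Gamma$, and its boundary components $\partial_1X,\dots,\partial_sX$ are aspherical with fundamental groups $\Gamma_1,\dots,\Gamma_s$.

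\begin{lemma}\label{lem:fiber}
There is a fiber bundle $\partial_jX \to T^2$ which sends $t_{j,1}, t_{j,2}$ to the standard basis of $\pi_1T^2$. Its fiber $F_j$ is a closed aspherical manifold with fundamental group $N_j$, and it carries a circle action whose orbits represent $u_j$.
\end{lemma}

\begin{proof}
Let $P$ be the group of $(K \otimes \R)$-points of $\delta_j\bP\delta_j^{-1}$, and let $\ell \colon P \to \R^3$ be given by $\log|\theta|$ at the three real places. Let ${}^0P$ be the preimage of the plane of vectors with coordinate sum zero. The universal covering of $\partial_jX$ is the contractible space ${}^0P/C$ for a maximal compact subgroup $C$. The homomorphism $\ell$ makes it an equivariant bundle over the plane, so the fiber $\ker\ell/C$ is contractible. By Dirichlet's unit theorem, $\ell$ maps $\Gamma_j/N_j$ isomorphically onto a lattice in the plane. This gives the bundle, with fiber $F_j = N_j \backslash \ker\ell/C$. The elements $\delta_j\tau_{e,2^mt}\delta_j^{-1}$ for $t \in \R$ lie in $\ker\ell$ and commute with $N_j$. They define an action of $\R/\Z$ on $F_j$ by left multiplication.
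\end{proof}

\section{Reflection groups and profinite completions}\label{sec:reflection}

We begin with more choices that do not depend on the admissible pair. By Theorem~\ref{thm:E}\,(a), the group $Q$ has a finite $5$-dimensional simplicial classifying space. Embed it in $\R^{11}$ and let $A$ be a regular neighborhood. Since the codimension is six, $\partial A$ is connected and $\partial A \to A$ induces isomorphisms on $\pi_1$ and $\pi_2$. Let $A' \to A$ be the principal circle bundle with $\pi_1A' = E$ whose fibers represent $z$. Let $B$ be the product of four closed surfaces of genus two, and set $\pi = \pi_1B$. We form the connected sum of closed PL $10$-manifolds
\[ \Sigma = (T^2 \times B) \,\#\, \partial A, \qquad\text{with}\qquad R = \pi_1\Sigma = (\Z^2 \times \pi) * Q. \]
Let $L_0$ be the barycentric subdivision of a PL triangulation of $\Sigma$, and let $L$ be its universal covering. Both are flag complexes. Coloring each barycenter by the dimension of its simplex, we obtain a coloring of the vertices with eleven colors in which adjacent vertices have distinct colors.

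Now let an admissible pair be given. Using the circle action from Lemma~\ref{lem:fiber}, we form the associated bundle
\[ Y_j = F_j \times_{S^1} A' \longrightarrow A. \]
It is a compact aspherical manifold of dimension $\dim X + 8$ with fundamental group $N_j \circ E$, where $z$ is identified with $u_j$. Both $\partial_jX \times B \to T^2 \times B$ and $\partial Y_j \to \partial A$ are bundles with fiber $F_j$. We trivialize them over the two disks used in the connected sum and glue each $Y_j$ to $X \times B$ along $F_j \times D^{10}$. The result is a compact manifold $\Omega$. It is aspherical because it is glued from aspherical pieces along aspherical, $\pi_1$-injective subspaces. Its fundamental group $G_0$ is the amalgam of $\Gamma \times \pi$ with the groups $N_j \circ E$ along the subgroups $N_j$.

The boundary of $\Omega$ has components $\partial_1\Omega,\dots,\partial_s\Omega$, and $\partial_j\Omega$ is a bundle over $\Sigma$ with fiber $F_j$. By van Kampen's theorem, its fundamental group is
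\[ R_j = (\Gamma_j \times \pi) *_{N_j} (N_j \circ E). \]
This group embeds in $G_0$ and contains $N_j$ as a normal subgroup with quotient $R$.

We apply the reflection group trick~\cite[Chapter~11]{Davis-book} to $\Omega$, using as mirrors the preimages in $\partial_j\Omega$ of the cells dual to the vertices of $L_0$. The boundary components of the universal covering $\widetilde\Omega$ are bundles over $L$ with contractible fibers $\widetilde{F_j}$. Hence the lifted mirrors have the locally finite flag complex
\[ \widetilde L = \bigsqcup_{j=1}^s G_0 \times_{R_j} L \]
as their nerve, and each nonempty intersection of lifted mirrors is a product of a cell and some $\widetilde{F_j}$. The vertex stabilizers of the action of $G_0$ on $\widetilde L$ are the conjugates of the groups $N_j$.

Let $W$ be the right-angled Coxeter group of $\widetilde L$, and let $\mathcal U = (W \times \widetilde\Omega)/{\sim}$ be the basic construction, in which copies of $\widetilde\Omega$ are glued along the mirrors. Near the mirrors, $\mathcal U$ is locally the product of a chart of $F_j$ with the usual construction for $\Sigma \times [0,1)$, so $\mathcal U$ is a manifold without boundary. It is contractible by the standard argument~\cite[Chapters~8 and~9]{Davis-book}: if the copies of $\widetilde\Omega$ are added in order of word length, each one is attached along the union of the mirrors belonging to a simplex of $\widetilde L$, and this union is contractible. The group
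\[ G = W \rtimes G_0 \]
acts properly on $\mathcal U$ with quotient $\Omega$. The coloring defines an epimorphism $\kappa \colon G \to (\Z/2)^{11}$ which is trivial on $G_0$ and injective on all point stabilizers. Therefore
\[ M(D,h_0) = \ker\kappa \,\backslash\, \mathcal U \]
is a closed aspherical manifold of dimension $\dim X + 8$ with fundamental group $\ker\kappa$.

\begin{proposition}\label{prop:rf}
The fundamental group of $M(D,h_0)$ is residually finite.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:cusps}, we can apply Proposition~\ref{prop:amalgam} to $\Gamma \times \pi \le U \times \widehat\pi$. So $G_0$ is residually finite and the vertex stabilizers of $\widetilde L$ are separable. The passage to $G$ is a known argument, compare~\cite[Appendix~II]{AOS} and~\cite{Needham}.

It suffices to detect a nontrivial element $w \in W$. It is a word in the reflections of a finite set $T$ of vertices. Let $T^+$ be the finite set consisting of $T$ and all neighbors of $T$. By separability, there is a normal subgroup $G_1 \le G_0$ of finite index such that distinct vertices in $T^+$ lie in distinct $G_1$-orbits. The quotient of the $1$-skeleton of $\widetilde L$ by $G_1$ is a finite graph, which has no loops thanks to the coloring. It contains the subgraph spanned by $T$ as an induced subgraph. So $w$ survives in its right-angled Coxeter group $\overline W$. Finally, $G$ maps to $\overline W \rtimes G_0/G_1$, which is residually finite because $\overline W$ is finitely generated and linear.
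\end{proof}

To find the finite quotients of $G$, we write down a presentation. Fix a lift $\tilde a \in L$ of each vertex $a \in L_0$. For each oriented edge $(a,b)$ of $L_0$, there is a unique $\rho \in R$ such that $\tilde a$ is adjacent to $\rho\tilde b$. Fix a word $\omega_{ab}$ in the basis elements $t_1^{\pm1}, t_2^{\pm1}$ of $\Z^2$ and in elements of $\pi$ and $E$ that represents $\rho$. Again, these choices do not depend on the admissible pair. The group $G$ is generated by $\Gamma \times \pi$, copies $E^{(1)},\dots,E^{(s)}$ of $E$, and involutions $r_{j,a}$ for $1 \le j \le s$ and vertices $a \in L_0$, subject to the following relations.
\begin{enumerate}[(R1)]
\item The element $z \in E^{(j)}$ equals $u_j$, and $N_j$ commutes with $E^{(j)}$ and with all $r_{j,a}$.
\item For each edge $(a,b)$, the element $r_{j,a}$ commutes with $\omega_{ab}\,r_{j,b}\,\omega_{ab}^{-1}$, where $\omega_{ab}$ is evaluated on $t_{j,1}$, $t_{j,2}$, $\pi$ and $E^{(j)}$.
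\end{enumerate}

\begin{proposition}\label{prop:isomorphism}
The profinite completion of $\pi_1M(D,h_0)$ does not depend on the admissible pair $(D,h_0)$.
\end{proposition}

\begin{proof}
For a finite group $F$, let $\mathcal T(F)$ be the set of tuples consisting of a continuous homomorphism $\phi \colon U \to F$, a homomorphism $\phi_\pi \colon \pi \to F$ whose image commutes with $\phi(U)$, homomorphisms $\phi_j \colon E \to F$, and elements $\epsilon_{j,a} \in F$ with square one, such that
\begin{enumerate}[(T1)]
\item $\phi_j(z) = \phi(\xi_j)$, and $\phi(\calN_j)$ commutes with $\phi_j(E)$ and with all $\epsilon_{j,a}$,
\item for each edge $(a,b)$, the element $\epsilon_{j,a}$ commutes with $\omega_{ab}\,\epsilon_{j,b}\,\omega_{ab}^{-1}$, where $\omega_{ab}$ is evaluated by means of $\phi(\sigma_{j,1})$, $\phi(\sigma_{j,2})$, $\phi_\pi$ and $\phi_j$.
\end{enumerate}
The functor $\mathcal T$ does not depend on the admissible pair. If (T1) holds, then all letters of $\omega_{ab}$ normalize $\phi(\calN_j)$, and this group centralizes $\epsilon_{j,b}$. So (T2) is unchanged if we replace $\sigma_{j,i}$ by any element of $\sigma_{j,i}\calN_j$.

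Let $\psi \colon G \to F$ be a homomorphism. By (R1) and Theorem~\ref{thm:E}\,(c), the order of $\psi(u_1)$ is a power of two. By Proposition~\ref{prop:odd-primes}, the restriction $\psi|_\Gamma$ extends uniquely to a continuous homomorphism $\phi \colon U \to F$. Set
\[ \phi_\pi = \psi|_\pi, \qquad \phi_j = \phi(k_j)^{-1}\,\psi|_{E^{(j)}}\,\phi(k_j), \qquad \epsilon_{j,a} = \phi(k_j)^{-1}\,\psi(r_{j,a})\,\phi(k_j). \]
Conjugation by $\phi(k_j)^{-1}$ fixes $\phi_\pi$. By Proposition~\ref{prop:cusps}, it maps $\psi(u_j)$ to $\phi(\xi_j)$, it maps $\psi(N_j)$ onto $\phi(\calN_j)$, and it maps $\psi(t_{j,i})$ into $\phi(\sigma_{j,i}\calN_j)$. So it transforms (R1) and (R2) into (T1) and (T2). Reading the same formulas backwards, every tuple in $\mathcal T(F)$ defines a homomorphism $G \to F$. We obtain a bijection $\Hom(G,F) \cong \mathcal T(F)$ which is natural in $F$.

A profinite group is determined by the functor of its continuous homomorphisms to finite groups. Hence the groups $\widehat G$ for all admissible pairs are isomorphic. The isomorphisms are compatible with $\kappa$, because $\kappa$ always corresponds to the tuple in which $\phi$, $\phi_\pi$ and $\phi_j$ are trivial and $\epsilon_{j,a}$ is given by the color of $a$. So they restrict to isomorphisms of the kernels of $\widehat\kappa$, which are the profinite completions of the groups $\ker\kappa$.
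\end{proof}

\section{Real forms and $\ell^2$-cohomology}\label{sec:l2}

We use three standard facts. First, a group with an infinite normal amenable subgroup is $\ell^2$-acyclic by a theorem of Cheeger--Gromov~\cite[Theorem~7.2]{Lueck}. Second, amalgamating a group with an $\ell^2$-acyclic group along an $\ell^2$-acyclic subgroup does not change the $\ell^2$-Betti numbers. This follows from the Mayer--Vietoris sequence and induction~\cite[Theorem~6.54]{Lueck}. Third, any two lattices in the same second countable, locally compact group have proportional $\ell^2$-Betti numbers by a theorem of Gaboriau~\cite{Gaboriau}.

\begin{proposition}\label{prop:betti}
We have $b^{(2)}_n(M(D,h_0)) = 2^{15}\,b^{(2)}_{n-4}(\Gamma)$ for all $n$.
\end{proposition}

\begin{proof}
Let $W_L$ be the right-angled Coxeter group of $L$. The presentation shows that $G$ is the amalgam of $\Gamma \times \pi$ with the groups $W_L \rtimes R_j$ along the subgroups $\Gamma_j \times \pi$. The elements $\delta_j\tau_{e,\lambda}\delta_j^{-1}$ that lie in $\Gamma$ form an infinite abelian subgroup of $N_j$ which is normal in $\Gamma_j$. By (R1), it is also normal in $W_L \rtimes R_j$. So $G$ has the same $\ell^2$-Betti numbers as $\Gamma \times \pi$. The only nonzero $\ell^2$-Betti number of $\pi$ is $b^{(2)}_4(\pi) = 2^4$, and $\ker\kappa$ has index $2^{11}$ in $G$. The K\"unneth formula completes the proof.
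\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:rf} and~\ref{prop:isomorphism}, the manifolds $M(D,h_0)$ have residually finite fundamental groups with one and the same profinite completion. The group $\Gamma$ is a lattice in $\bG(K \otimes \R)$. By Borel's computation for uniform lattices~\cite[Theorem~5.12]{Lueck} and proportionality, $b^{(2)}_n(\Gamma)$ is positive iff $2n = \dim X$ and $\bG(K \otimes \R)$ has a compact Cartan subgroup. The symmetric spaces of $\Spin(10,2)$, $\Spin^*(12)$, $\Spin(8,4)$ and $\Spin(9,3)$ have dimension $20$, $30$, $32$ and $27$, and precisely the first three groups have a compact Cartan subgroup. With Proposition~\ref{prop:betti}, the four kinds of admissible pairs give the following table.
\[
\begin{array}{cc|ccc}
\bG(K_{\infty_2}) & \bG(K_{\infty_3}) & \dim X & \dim M & b^{(2)}_n(M) > 0 \\ \hline
\Spin(10,2) & \Spin(9,3) & 67 & 75 & \text{never} \\
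\Spin(10,2) & \Spin(8,4) & 72 & 80 & n = 40 \\
\Spin^*(12) & \Spin(9,3) & 77 & 85 & \text{never} \\
\Spin^*(12) & \Spin(8,4) & 82 & 90 & n = 45
\end{array}
\]
This proves (i) and (ii). Taking alternating sums, we see that $\chi(M) = 2^{15}\chi(\Gamma)$ is positive in the second row and negative in the fourth.

In each row, we can let $D$ ramify at any given odd place. The group $\bG$ is not quasi-split at such a place, whereas any one $K$-group is quasi-split at almost all places. So each row comprises infinitely many isomorphism classes of $K$-groups $\bG$. By a theorem of Borel--Prasad~\cite[Section~7]{BP}, for each $c > 0$ only finitely many of these have an arithmetic subgroup with $0 < |\chi| < c$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
Profinite completion commutes with finite products. For (i), take $M^{75} \times M^{85}$ and the manifolds $M_i^{80} \times M_i^{80}$, and multiply each of them by $(d-160)/2$ surfaces of genus two. For (ii), multiply all manifolds of Theorem~\ref{thm:main} by a closed hyperbolic $3$-manifold $Z$. The products are $\ell^2$-acyclic and have $\ell^2$-torsion $\chi(M)\,\rho^{(2)}(Z)$, where $\rho^{(2)}(Z) \ne 0$ by~\cite[Theorems~3.93 and~3.152]{Lueck}.
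\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-degrees}]
Let $U_4$ be the principal congruence subgroup of level four in $\SL_2(\Z_2)$. It is a torsion-free pro-$2$ group. In the free group $\Lambda_1 = \SL_2(\Z) \cap U_4$, choose a hyperbolic element $u$ which generates its own centralizer. By Dirichlet's theorem and quadratic reciprocity, there are infinitely many primes $q_1, q_2, \ldots \equiv 1 \ (4)$ modulo which the characteristic polynomial of $u$ is irreducible. For $k \ge 2$, set
\[ \Lambda_k = \SL_2\bigl(\Z[\tfrac{1}{q_1\cdots q_{k-1}}]\bigr) \cap U_4 \qquad\text{and}\qquad \Delta_k = \Lambda_k *_{u=z} E. \]
The torsion-free $S$-arithmetic group $\Lambda_k$ has a finite classifying space~\cite{BS-immeubles}, hence so does $\Delta_k$. It is a lattice in $\SL_2(\R) \times \prod_{i<k}\SL_2(\Q_{q_i})$, which also contains a product of $k$ nonabelian free groups as a lattice. As $E$ and $\langle u\rangle$ are $\ell^2$-acyclic, $b^{(2)}_n(\Delta_k) = b^{(2)}_n(\Lambda_k)$ is positive iff $n = k$.

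For $q = q_i$, the algebra $\Q_q[u]$ is a field with valuation ring $\Z_q[u]$. So every matrix of determinant one that commutes with $u$ is integral at $q$. It follows that $\langle u\rangle$ is the centralizer of $u$ in $\Lambda_k$, and in particular it is closed in the topology induced from $U_4$. Thus $\Delta_k$ is residually finite by Proposition~\ref{prop:amalgam}.

By CSP~\cite{Serre-SL2}, the completion $\widehat{\Lambda_k}$ is the product of $U_4$ and the groups $\SL_2(\Z_p)$ for $p \nmid 2q_1\cdots q_{k-1}$. To see that each homomorphism $\psi$ from $\Delta_2$ to a finite group extends uniquely to $\Delta_k$, it is therefore enough to show that the kernel $O$ of $\widehat\psi$ on $\widehat{\Lambda_2}$ contains $\SL_2(\Z_q)$ for all $q = q_i$ with $i \ge 2$. By Theorem~\ref{thm:E}\,(c), the group $O$ contains the prime-to-$2$ part $u'$ of $u$. The order of $u$ in $\SL_2(\F_q)$ is greater than two and divides $q+1 \equiv 2 \ (4)$. So $u'$ is nontrivial of odd order in $\SL_2(\F_q)$. The group $O \cap \SL_2(\Z_q)$ contains the commutators of $u'$ with $\SL_2(\Z_q)$, so its image in $\SL_2(\F_q)$ is normal and noncentral. Since $q \ge 5$, the image is all of $\SL_2(\F_q)$, and a closed subgroup of $\SL_2(\Z_q)$ with this property is the whole group~\cite[Chapter~IV, \S3.4, Lemma~3]{Serre-ladic}.
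\end{proof}

\end{document}
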